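\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\dom}{\mathsf{dom}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\add}{\mathsf{add(meager)}}
\newcommand{\cov}{\mathsf{cov(meager)}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\Fs}{\mathsf{F_\sigma}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\bbbb}{\mathfrak{b}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\re}{\upharpoonright}

\begin{document}

\title{A countable dense homogeneous group whose complement is rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}


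\begin{abstract}
We prove in $\ZFC$ that $2^\omega$ has a countable dense homogeneous subspace whose complement is dense and rigid, answering a question of Medini, van Mill and Zdomskyy. The example is a strongly homogeneous topological group of size $\bbbb$, and it can be embedded in this way into every crowded Polish space. No smaller strongly homogeneous subspace of $2^\omega$ has a rigid complement. The same ideas yield a zero-dimensional rigid space whose square is countable dense homogeneous, answering a question of Medini.
\end{abstract}

\maketitle

By a space we mean a separable metrizable one, and no axioms beyond $\ZFC$ are used. Write $\HH(X)$ for the homeomorphism group of $X$. The space $X$ is \emph{rigid} when this group is trivial, \emph{homogeneous} when it acts transitively on the points of $X$, and \emph{countable dense homogeneous} when it acts transitively on the countable dense subsets of $X$. A zero-dimensional space is \emph{strongly homogeneous} when it is homeomorphic to each of its non-empty clopen subspaces. Such spaces are well known to be homogeneous.

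Medini, van Mill and Zdomskyy \cite{mmz} found a homogeneous subspace of $2^\omega$ with a dense rigid complement. Under Martin's Axiom for $\sigma$-centered posets they also found a countable dense homogeneous one, and they asked whether this can be done in $\ZFC$. Several $\ZFC$ constructions of non-Polish countable dense homogeneous spaces are available. Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill \cite{hhm} obtained them from $\lambda$-sets and from complements of $\lambda'$-sets, and their technique was developed by Medvedev \cite{medvedev} and Medini \cite{medinipowers}. Agostini, Medini and Zdomskyy \cite{amz} then produced such a subgroup of $\ZZZ^\omega$, of size $\bbbb$. These results do not give rigid complements, and as far as we know the question has remained open.

Our main result, Theorem \ref{main}, answers it affirmatively. We construct a subgroup $G$ of $\ZZZ^\omega$ of size $\bbbb$ such that $G$ and $\ZZZ^\omega\setminus G$ are both countable dense homogeneous and strongly homogeneous, and such that every crowded Polish space contains a dense copy of each of them with a dense rigid complement. This strengthens both main theorems of \cite{mmz}. By Theorem \ref{lower}, the size $\bbbb$ is optimal among strongly homogeneous subspaces of $2^\omega$. Without strong homogeneity we obtain only the lower bound $\add$.

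Another problem recorded in \cite{mmz} is due to Medini \cite[Question 1.11]{mediniproducts}. Lawrence \cite{lawrence} constructed a non-trivial zero-dimensional rigid space with a homogeneous square, and Medini asked whether the square can be countable dense homogeneous. Theorem \ref{square} shows that it can.

The examples of \cite{mmz} come from a recursion of length $\cccc$ that destroys the unwanted homeomorphisms one at a time. Here we instead attach a stationary subset of $\omega_1$ to each basic open set, in a way that is detected by the compactification of our space but does not spoil its homogeneity. Obtaining rigidity from a dense family of distinguishable pieces is an old idea (see \cite{degrootwille}). So is the use of ladders on stationary sets, familiar from non-separable metric spaces (see \cite{stone} and \cite{fleissnerkunen}). We transfer the latter to the separable setting by combining a $\lambda'$-set with an unbounded family. For related work on the failure of uniform continuity on large sets, see \cite{polzakrzewski}.

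\section{Preliminaries}

A space is \emph{crowded} when it is non-empty and none of its points is isolated. The symbol $\approx$ stands for homeomorphism. We use without comment the usual characterizations of $2^\omega$ and $\omega^\omega$, and the perfect set property of analytic sets (see \cite{kechris}).

We will call a set \emph{small} if its size is less than the bounding number $\bbbb$. Recall that $\bbbb$ is regular, that $\omega_1\leq\bbbb\leq\cccc$, and that $\add=\min\{\bbbb,\cov\}$ (see \cite{blass}). Since a subset of $\omega^\omega$ is $\leq^\ast$-bounded exactly when it is contained in a $\sigma$-compact set, every small subset of a Polish space is contained in a $\sigma$-compact subset of that space. Fix an unbounded $<^\ast$-increasing sequence $\langle f_\alpha:\alpha<\bbbb\rangle$ of strictly increasing functions in $\omega^\omega$ with $f_\alpha(0)=0$.

Four classical results will be needed. For the first, see \cite[Theorem 3.9 and Exercise 3.10]{kechris}. For the second, see \cite{knasterreichbach} and \cite[Theorem 3.1]{vanmill}. The third is from \cite{terada}. The fourth says that there is a $\lambda'$-set of size $\omega_1$; see \cite[Theorem 5.5]{miller} and the argument that follows it.

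\begin{lemma}[Lavrentiev]\label{lav}
A homeomorphism between subspaces of Polish spaces extends to a homeomorphism between $\Gd$ subsets. A homeomorphism of a subspace onto itself extends to a homeomorphism of a $\Gd$ subset onto itself.
\end{lemma}

\begin{lemma}[Knaster, Reichbach; van Mill]\label{kr}
Let $M\approx M'$ be homeomorphic to $2^\omega$ or to $\omega^\omega$. Every homeomorphism between closed nowhere dense subsets of $M$ and $M'$ extends to a homeomorphism $M\longrightarrow M'$.
\end{lemma}

\begin{lemma}[Terada]\label{terada}
A non-compact zero-dimensional space $X$ is strongly homogeneous provided that it has a $\pi$-base of clopen sets homeomorphic to $X$.
\end{lemma}

\begin{lemma}[Sierpi\'nski]\label{lambda}
There exists $L\subseteq 2^\omega$ of size $\omega_1$ such that, for every countable $R\subseteq 2^\omega$, the set $L\setminus R$ is contained in a $\sigma$-compact subset of $2^\omega\setminus R$.
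\end{lemma}

Such an $L$ contains no copy of $2^\omega$, so its analytic subsets are countable.

The next two lemmas are variants of known back-and-forth arguments (compare \cite{hhm}, \cite{medvedev} and \cite[Theorem 7.3]{medinipowers}). We prove them in the form that we need. A \emph{coloring} of a space is an arbitrary function from it to $\{0,1,2\}$.

\begin{lemma}\label{bf}
Let $M_0\approx M_1$ be colored spaces, homeomorphic to $2^\omega$ or to $\omega^\omega$. Assume that, for each $i<2$, there are closed nowhere dense sets $N^i_k\subseteq M_i$ for $k\in\omega$ with the following properties.
\begin{enumerate}
\item Every point of $M_i\setminus\bigcup_kN^i_k$ has color $0$.
\item For every $k$ and every non-empty clopen $U\subseteq M_{1-i}$, there is a color-preserving homeomorphism of $N^i_k$ onto a closed nowhere dense subset of $U$.
\end{enumerate}
Then there is a color-preserving homeomorphism $M_0\longrightarrow M_1$.
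\end{lemma}
\begin{proof}
Fix complete metrics $\di\leq 1$ on both spaces, and let the distance to $\varnothing$ be $1$. We will construct homeomorphisms $h_n:M_0\longrightarrow M_1$ and an increasing sequence of closed sets $F_n\subseteq M_0$ so that the following conditions hold.
\begin{enumerate}
\item[(I)] $h_n\re F_n$ preserves colors, and $h_{n+1}\re F_n=h_n\re F_n$.
\item[(II)] The uniform distances $\di(h_{n+1},h_n)$ and $\di(h_{n+1}^{-1},h_n^{-1})$ are at most $2^{-n}$.
\item[(III)] $N^0_k\subseteq F_{2k+1}$ and $N^1_k\subseteq h_{2k+2}[F_{2k+2}]$.
\end{enumerate}
Let $F_0=\varnothing$, and let $h_0$ be arbitrary. By symmetry, it is enough to describe the step from $n=2k$ to $n+1$. Partition $M_0\setminus F_n$ into non-empty clopen subsets $U$ of $M_0$ such that
$$
\max\{\diam(U),\diam(h_n[U])\}\leq\min\{2^{-n},\di(U,F_n),\di(h_n[U],h_n[F_n])\}.
$$
By (2) and Lemma \ref{kr}, for each such $U$ there is a homeomorphism $h_U:U\longrightarrow h_n[U]$ that preserves colors on $N^0_k\cap U$. Let $h_{n+1}$ be the union of $h_n\re F_n$ and all the $h_U$, and let $F_{n+1}=F_n\cup N^0_k$. Then (II) holds, and moreover
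$$
\di(h_{n+1}(x),h_n(x))\leq\di(x,F_n)\quad\text{and}\quad\di(h_{n+1}^{-1}(y),h_n^{-1}(y))\leq\di(y,h_n[F_n])
$$
for all $x$ and $y$. Hence $h_{n+1}$ is a homeomorphism.

By (II), the sequences $h_n$ and $h_n^{-1}$ converge uniformly to mutually inverse continuous functions. The homeomorphism $h=\lim h_n$ preserves colors on $\bigcup_nF_n$ by (I). For any other $x$, both $x$ and $h(x)$ have color $0$ by (III) and (1).
\end{proof}

Given $B\subseteq N$ and $X\subseteq M$, an \emph{embedding of $(N,B)$ into $(M,X)$} is a closed embedding $j:N\longrightarrow M$ with $j^{-1}[X]=B$. We will say that $X$ is \emph{self-similar} in $M$ if every non-empty open subset of $M$ contains the range of an embedding of $(M,X)$ into itself.

\begin{lemma}\label{cdh}
Let $M$ be homeomorphic to $2^\omega$ or to $\omega^\omega$, and let $X\subsetneq M$ be uncountable and self-similar. Let $W$ be either $X$ or $M\setminus X$. Assume that for every countable $R\subseteq W$ there is an $\Fs$ set $H$ with $X\setminus R\subseteq H\subseteq M\setminus R$. Then $W$ is countable dense homogeneous and strongly homogeneous.
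\end{lemma}
\begin{proof}
By self-similarity, $M\setminus X$ is dense and $X$ has uncountable intersection with every non-empty open set. In particular, $W$ is dense and not compact. Let $M_0=M$, let $M_1$ be a non-empty clopen subset of $M$, and let $A_i$ be a countable dense subset of $W\cap M_i$ for $i<2$. By Lemma \ref{terada}, it suffices to find a homeomorphism $h:M_0\longrightarrow M_1$ with $h[W]=W\cap M_1$ and $h[A_0]=A_1$.

Color $M_i$ by giving color $2$ to the points of $A_i$, color $1$ to the remaining points of $X\cap M_i$, and color $0$ to all other points. Any color-preserving homeomorphism will do. Fix a countable family $\EE$ of embeddings that witnesses self-similarity, and set
$$
R=A_0\cup A_1\cup\bigcup_{e\in\EE}e^{-1}[A_0\cup A_1]\subseteq W.
$$
Write the corresponding $H$ as a union of closed sets $H_k$ for $k\in\omega$. We apply Lemma \ref{bf} to the sets $H_k\cap M_i$ together with the singletons of those points of $R\cap M_i$ that have non-zero color. Condition (1) is clear. Condition (2) holds for the singletons because colors $1$ and $2$ occur densely. Finally, if $e\in\EE$ has range in $M_{1-i}$, then $H_k\cap M_i$ and its image under $e$ both miss the dense set $A_0\cup A_1$. So they are nowhere dense, and $e$ preserves colors on $H_k\cap M_i$.
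\end{proof}

We will say that a subset $X$ of a Polish space $M$ is \emph{sparse} if every $\sigma$-compact subset of $M$ is contained in a $\Gd$ subset $O$ of $M$ such that $O\cap X$ is small. Clearly, a sparse set contains no copy of $2^\omega$.

\begin{lemma}\label{sparse}
Let $M$ be Polish and $X\subseteq M$.
\begin{enumerate}
\item If $s:M\longrightarrow\omega^\omega$ is continuous and $\{x\in X:f_\alpha\not\leq^\ast s(x)\}$ is small for every $\alpha<\bbbb$, then $X$ is sparse.
\item If $X$ is sparse and $R\subseteq M$ is countable, then there is an $\Fs$ set $H$ with $X\setminus R\subseteq H\subseteq M\setminus R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $H\subseteq M$ be $\sigma$-compact. Then $s[H]$ is bounded by some $f$. Choose $\alpha$ with $f_\alpha\not\leq^\ast f$, and let $O=\{x\in M:f_\alpha\not\leq^\ast s(x)\}$. For (2), let $O\supseteq R$ be a $\Gd$ set with $O\cap X$ small. Cover $(O\cap X)\setminus R$ by a $\sigma$-compact subset $H'$ of the Polish space $M\setminus R$, and let $H=H'\cup(M\setminus O)$.
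\end{proof}

\section{The general method}

The following notation will be in force for the rest of the paper. Let $\{l_\xi:\xi<\omega_1\}$ be an injective enumeration of the set $L$ from Lemma \ref{lambda}. Let $\Lambda$ be the set of countable limit ordinals, and partition it into stationary sets $S_n$ for $n\in\omega$. For each $\delta\in\Lambda$, fix a strictly increasing cofinal sequence $\eta_\delta:\omega\longrightarrow\delta$. Define
$$
K=(2^\omega\cup\{\ast\})^\omega,
$$
where $\ast$ is a new isolated point, and notice that $K\approx 2^\omega$. The \emph{entries} of $z\in K$ are its coordinates other than $\ast$. Reading them from left to right gives the \emph{word} of $z$. Let $P$ be the set of points whose word is infinite. It is a dense $\Gd$ with dense complement, so $P\approx\omega^\omega$. For $z\in P$, let $\pos(z)\in\omega^\omega$ be the increasing enumeration of $\{i:z_i\neq\ast\}$. The function $\pos$ is continuous.

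For $R\subseteq K$, set
$$
\rho(R)=\sup\{\xi+1:l_\xi\text{ is an entry of some }z\in R\}\leq\omega_1,
$$
and write $\rho(z)$ for $\rho(\{z\})$. For $\gamma<\omega_1$, let $D_\gamma$ be the countable set of all $z\in K\setminus P$ whose entries lie in $\{l_\xi:\xi<\gamma\}$. Notice that $D_\delta=\bigcup_{\gamma<\delta}D_\gamma$ for $\delta\in\Lambda$.

Given a sequence $t$ of countable ordinals of length at most $\omega$, let $K(t)$ be the compact set of all $z\in K$ whose word is an initial segment, not necessarily proper, of $\langle l_{t(i)}:i\in\dom(t)\rangle$. Let $K_\delta=K(\eta_\delta)$. A point of $K_\delta$ is determined by the positions of its entries, and this identifies $K_\delta$ with $2^\omega$. The set $K_\delta\setminus P$ is dense in $K_\delta$ and contained in $D_\delta$, while $\rho(z)=\delta$ for every $z\in K_\delta\cap P$.

\begin{lemma}\label{separate}
If $R\subseteq K$ is countable, then $\{z\in K:\rho(z)>\rho(R)\}$ is contained in a $\sigma$-compact subset of $K\setminus R$.
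\end{lemma}
\begin{proof}
Let $R'$ be the set of all entries of elements of $R$. Fix a $\sigma$-compact $H$ with $L\setminus R'\subseteq H\subseteq 2^\omega\setminus R'$. Then $\bigcup_{i\in\omega}\{z\in K:z_i\in H\}$ is as required.
\end{proof}

Partition $\bbbb$ into sets $I_\delta$ of size $\bbbb$ for $\delta\in\Lambda$. Given $\delta\in S_n$ and $\alpha\in I_\delta$, let $z^\alpha$ be the point of $K_\delta\cap P$ such that $\pos(z^\alpha)(i)=n+f_\alpha(i)$ for all $i$. These points are pairwise distinct. Define
$$
E_\delta=\{z^\alpha:\alpha\in I_\delta\}\quad\text{and}\quad E=\bigcup_{\delta\in\Lambda}E_\delta.
$$
Let $J_n\approx 2^\omega$ be the clopen set of all $z\in K$ whose first entry is in position $n$, so that $E\cap J_n=\bigcup_{\delta\in S_n}E_\delta$. By Lemma \ref{sparse} with $s=\pos$, the set $E$ is sparse in $P$. Since $K_\delta\setminus D_\delta\subseteq P$, it follows that
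\begin{equation}\label{conc}
\text{$H\cap E_\delta$ is small for every $\sigma$-compact $H\subseteq K\setminus D_\delta$.}\tag{$\ast$}
\end{equation}

The next lemma is the source of rigidity.

\begin{lemma}\label{key}
Let $N\subseteq K$ be compact, and let $g:N\longrightarrow K$ be a continuous injection. Then $\{z\in E_\delta\cap N:g(z)\in E\setminus E_\delta\}$ is small for club-many $\delta$.
\end{lemma}
\begin{proof}
The set of $\delta\in\Lambda$ such that $\rho(g[D_\gamma\cap N]\cup g^{-1}[D_\gamma])<\delta$ for every $\gamma<\delta$ contains a club. Fix such a $\delta$.

Since $\rho(g[D_\delta\cap N])\leq\delta$, Lemma \ref{separate} gives a $\sigma$-compact set $H\supseteq\bigcup_{\gamma>\delta}E_\gamma$ that misses $g[D_\delta\cap N]$. Then $g^{-1}[H]$ is $\sigma$-compact and misses $D_\delta$. By (\ref{conc}), only a small subset of $E_\delta$ is mapped into $\bigcup_{\gamma>\delta}E_\gamma$.

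Now let $\gamma\in\Lambda\cap\delta$. Since $\rho(g^{-1}[D_\gamma])<\delta$, Lemma \ref{separate} gives a $\sigma$-compact set $H\supseteq E_\delta$ that misses $g^{-1}[D_\gamma]$. Then $g[H\cap N]$ is $\sigma$-compact and misses $D_\gamma$. By (\ref{conc}) and injectivity, only a small subset of $E_\delta$ is mapped into $E_\gamma$. There are countably many such $\gamma$, so the proof is complete.
\end{proof}

\begin{theorem}\label{general}
Let $M\approx\omega^\omega$, and let $X\subseteq M$ satisfy the following conditions.
\begin{enumerate}
\item $X$ is sparse in $M$.
\item $X$ is self-similar in $M$.
\item There is an embedding $j$ of $(P,E)$ into $(M,X)$ with nowhere dense range.
\end{enumerate}
Then $X$ and $M\setminus X$ are countable dense homogeneous and strongly homogeneous. Furthermore, for every crowded Polish space $Z$ there is an embedding $e:M\longrightarrow Z$ with dense range such that $Z\setminus e[X]$ and $Z\setminus e[M\setminus X]$ are dense in $Z$ and rigid.
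\end{theorem}
\begin{proof}
The first assertion follows from Lemmas \ref{cdh} and \ref{sparse}.

Let $\{U_n:n\in\omega\}$ be a base of non-empty open sets for $Z$. Remove from $Z$ the boundaries of the $U_n$, and then a countable dense subset of what remains. This leaves a dense $\Gd$ subset $Z'\approx\omega^\omega$. Compact subsets of $Z'$ are nowhere dense, so we can choose pairwise disjoint copies $C_n,C'_n\subseteq U_n\cap Z'$ of $2^\omega$ for $n\in\omega$. Fix homeomorphisms $\varphi_n:J_n\longrightarrow C_n$, and embeddings $\psi_n:M\longrightarrow C'_n$ such that $C'_n\setminus\psi_n[M]$ is countable. Define
\begin{align*}
M^\ast&=Z'\setminus\bigcup_{n\in\omega}\bigl(\varphi_n[J_n\setminus P]\cup(C'_n\setminus\psi_n[M])\bigr),\\
X^\ast&=\bigcup_{n\in\omega}\bigl(\varphi_n[J_n\cap E]\cup\psi_n[X]\bigr).
\end{align*}
Then $M^\ast$ is a dense $\Gd$ subset of $Z'$, hence $M^\ast\approx\omega^\omega$. Also, $Z\setminus M^\ast$ meets every $U_n$.

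Color $M$ and $M^\ast$ by the characteristic functions of $X$ and $X^\ast$. Lemma \ref{sparse}, applied to a countable dense $R$, shows that $X$ is covered by closed nowhere dense sets $F_k\subseteq M$ for $k\in\omega$. Each $\psi_n$ maps $F_k$ onto a closed nowhere dense subset of $M^\ast$ contained in $U_n$, preserving colors. Conversely, $X^\ast$ is covered by the closed nowhere dense subsets $\psi_n[F_k]$ and $C_n\cap M^\ast$ of $M^\ast$. The functions $\psi_n^{-1}$ and $j\circ\varphi_n^{-1}$ map these onto closed nowhere dense subsets of $M$, preserving colors, and by (2) the images can be moved into any non-empty open set. So Lemma \ref{bf} gives a homeomorphism $e:M\longrightarrow M^\ast$ with $e[X]=X^\ast$.

Let $Y$ be either $Z\setminus X^\ast$ or $(Z\setminus M^\ast)\cup X^\ast$. In both cases $Y\supseteq Z\setminus M^\ast$, so $Y$ is dense. Suppose that some element of $\HH(Y)$ is not the identity, and use Lemma \ref{lav} to extend it to a homeomorphism $g:T\longrightarrow T$, where $T$ is a $\Gd$ subset of $Z$. We claim that $g(x)\in X^\ast$ for all but countably many $x\in X^\ast\cap T$. In the first case this holds because $g[T\setminus Y]=T\setminus Y$. In the second case, the exceptions form the Borel set $M^\ast\cap g^{-1}[Z\setminus M^\ast]$. It is contained in $X^\ast$, which contains no copy of $2^\omega$, so it is countable.

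Fix $n$ such that $g[U_n\cap T]\cap U_n=\varnothing$, and let $g'=g\circ\varphi_n$, with domain $\varphi_n^{-1}[T]$. The set $J_n\setminus\dom(g')$ is a $\sigma$-compact subset of $P$, so it is contained in a $\Gd$ set $O\subseteq P$ with $O\cap E$ small. Write $J_n\setminus O=\bigcup_{k\in\omega}N_k$, where each $N_k\subseteq\dom(g')$ is compact. For each $\delta\in S_n$, all points $z\in E_\delta$ outside a small set belong to some $N_k$ and satisfy $g'(z)\in X^\ast\setminus C_n$. Therefore we can find $k$, a set $C\in\{C_m:m\neq n\}\cup\{C'_m:m\in\omega\}$ and a stationary $S\subseteq S_n$ such that, with $N=N_k\cap(g')^{-1}[C]$,
\begin{equation}\label{large}
|\{z\in E_\delta\cap N:g'(z)\in X^\ast\}|=\bbbb\quad\text{for every }\delta\in S.\tag{$\ast\ast$}
\end{equation}
Notice that $N$ is compact.

First assume that $C=C_m$ with $m\neq n$. Since $\varphi_m^{-1}[X^\ast]=E\cap J_m$ misses $E_\delta$ for every $\delta\in S$, the function $\varphi_m^{-1}\circ g'\re N$ contradicts Lemma \ref{key}.

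Now assume that $C=C'_m$. Then $R=\{z\in N:g'(z)\notin\psi_m[M]\}$ is countable. Choose $\delta\in S$ above $\rho(R)$, and use Lemma \ref{separate} to get a $\sigma$-compact $H\supseteq E_\delta$ that misses $R$. Then $g'[H\cap N]$ is a $\sigma$-compact subset of $\psi_m[M]$, so its intersection with $X^\ast$ is small by (1). Since $g'$ is injective, this contradicts (\ref{large}).
\end{proof}

\section{The countable dense homogeneous examples}

As in \cite{amz}, our group will be generated by the finitely supported sequences together with $\bbbb$ rapidly growing ones. Here the generators must also form a closed copy of $E$.

\begin{theorem}\label{main}
There exists a dense subgroup $G$ of $\ZZZ^\omega$ of size $\bbbb$ such that both $W=G$ and $W=\ZZZ^\omega\setminus G$ have the following properties.
\begin{itemize}
\item $W$ is countable dense homogeneous and strongly homogeneous.
\item Every crowded Polish space $Z$ has a dense subspace homeomorphic to $W$ whose complement is dense in $Z$ and rigid.
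\end{itemize}
\end{theorem}
\begin{proof}
Fix a homeomorphism $\theta:P\longrightarrow\omega^\omega$ and an injection $c:\omega^{<\omega}\times\omega\longrightarrow\omega$ such that $c(t,m)>|t|+m$. Define $j:P\longrightarrow\ZZZ^\omega$ by
$$
j(z)(n)=c\bigl(\theta(z)\re n,\pos(z)(n)\bigr)!\,.
$$
This function is continuous, and $j(z)(n)$ determines $\theta(z)\re n$. So $j$ is injective, and a sequence in $P$ converges whenever its image does. Hence $j$ is a closed embedding. Its range consists of positive sequences, so it is nowhere dense. Let $\Sigma$ be the group of finitely supported sequences, and let $G$ be generated by $\Sigma\cup j[E]$. Then $G$ is dense and has size $\bbbb$. We will check the conditions of Theorem \ref{general} for $(\ZZZ^\omega,G)$.

Let $x=u+\sum_{i\leq r}k_ij(y^i)$, where $u\in\Sigma$, the $k_i$ are non-zero integers and the $y^i\in P$ are distinct. We claim that
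\begin{equation}\label{growth}
\pos(y^i)<^\ast|x|\quad\text{for every }i\leq r.\tag{$\dagger$}
\end{equation}
Set $k=\sum_i|k_i|$. Let $n>k$ be so large that $u(n)=0$ and the sequences $\theta(y^i)\re n$ are distinct. Then the numbers $c(\theta(y^i)\re n,\pos(y^i)(n))$ are distinct, and their maximum $m$ exceeds $n$. Therefore
$$
|x(n)|\geq m!-k(m-1)!\geq 2(m-1)!\geq m>\pos(y^i)(n).
$$

By (\ref{growth}), the points $j(z)$ for $z\in P$ are linearly independent modulo $\Sigma$. So $j^{-1}[G]=E$, which gives condition (3). Next, fix $\alpha<\bbbb$. If $x\in G$ lies outside the small subgroup generated by $\Sigma\cup\{j(z^\beta):\beta<\alpha\}$, then $f_\alpha\leq^\ast\pos(z^\beta)<^\ast|x|$ for some $\beta\geq\alpha$ by (\ref{growth}). So condition (1) follows from Lemma \ref{sparse} with $s(x)=|x|$.

Finally, given $t\in\ZZZ^n$, fix a bijection $b:\ZZZ^{n+1}\longrightarrow\{v\in\ZZZ^{n+1}:t\subseteq v\}$. The function $v^\frown x\mapsto b(v)^\frown x$ maps $\ZZZ^\omega$ homeomorphically onto the basic clopen set determined by $t$. It changes finitely many coordinates, so it preserves both $G$ and its complement. This gives condition (2).
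\end{proof}

The first of these examples is a $\lambda$-set by Lemma \ref{sparse}, hence it is meager. The second has a dense Polish subspace, hence it is Baire.

In \cite{mmz}, a subspace $X$ of $2^\omega$ is called \emph{relatively countable dense homogeneous} if its countable dense homogeneity is witnessed by elements of $\HH(2^\omega)$ that preserve $X$. When the complement of $X$ is dense and rigid, the only such element is the identity. So Martin's Axiom can also be removed from the last corollary of that paper.

\begin{corollary}
Some countable dense homogeneous subspace of $2^\omega$ fails to be relatively countable dense homogeneous.
\end{corollary}

\section{The least size of an example}

\begin{theorem}\label{lower}
The least size of a strongly homogeneous subspace of $2^\omega$ with rigid complement is $\bbbb$.
\end{theorem}
\begin{proof}
By Theorem \ref{main}, we only need to show that $2^\omega\setminus X$ is not rigid when $X$ is small and strongly homogeneous. We may assume that $X$ is dense, since otherwise its complement contains a clopen copy of $2^\omega$.

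For all non-empty clopen $U,V\subseteq 2^\omega$, fix a homeomorphism $h_{U,V}:X\cap U\longrightarrow X\cap V$, and extend it to a homeomorphism $g_{U,V}$ between $\Gd$ subsets of $U$ and $V$. Let $R$ be a countable dense subset of $X$ that is closed under all the $h_{U,V}$ and their inverses. Partition $2^\omega$ into non-empty clopen sets $V_0$ and $V_1$. Color $M_i=V_i\setminus R\approx\omega^\omega$ by the characteristic function of $X\cap M_i$.

Being small, $X\cap M_i$ is covered by countably many compact subsets $N$ of the Polish space $M_i\cap\bigcap_V\dom(g_{V_i,V})$. For each non-empty clopen $V\subseteq V_{1-i}$, the function $g_{V_i,V}$ maps such an $N$ onto a compact subset of $V\setminus R$, preserving colors. Compact subsets of $\omega^\omega$ are nowhere dense, so Lemma \ref{bf} applies. It follows that the non-empty sets $V_0\setminus X$ and $V_1\setminus X$ are homeomorphic. Exchanging them gives a non-trivial homeomorphism of $2^\omega\setminus X$.
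\end{proof}

\begin{corollary}\label{addlower}
If $X\subseteq 2^\omega$ is homogeneous or countable dense homogeneous, and its complement is rigid, then $|X|\geq\add$.
\end{corollary}
\begin{proof}
Suppose that $|X|<\add$. As above, $X$ is dense. Every orbit of $\HH(X)$ has non-empty interior in $X$. This is trivial in the homogeneous case, and in the other case an orbit with empty interior would be met by one countable dense set and missed by another. So we can fix a non-empty clopen $U\subseteq 2^\omega$ such that $X'=X\cap U$ is contained in one orbit.

Let $V$ be a non-empty open subset of $X'$. Choose disjoint non-empty clopen subsets $V_n\subseteq V$ of $X'$ that converge to a point outside $X$. For each $n$, we can cover $X'$ by clopen sets $B_{n,k}$ for $k\in\omega$, each homeomorphic to a clopen subset of $V_n$. For $x\in X'$, the set $\{f\in\omega^\omega:x\notin\bigcup_nB_{n,f(n)}\}$ is nowhere dense. Since $|X'|<\cov$, there is an $f$ with $X'=\bigcup_nB_{n,f(n)}$. Making this cover disjoint, we see that $V$ contains a clopen copy of $X'$. By Lemma \ref{terada}, $X'$ is strongly homogeneous. By Theorem \ref{lower}, the clopen subspace $U\setminus X$ of $2^\omega\setminus X$ is not rigid, which is a contradiction.
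\end{proof}

\section{The example with a countable dense homogeneous square}

In this section we use the whole Cantor sets $K_\delta$ in place of the $E_\delta$. Define
$$
X_n=\bigcup_{\delta\in S_n}K_\delta\quad\text{and}\quad W_n=K\setminus X_n.
$$
Every point with a repeated entry belongs to $W_n$, so $W_n$ is dense in $K$ and contains a copy of $2^\omega$. Following \cite{medinipowers}, a space is \emph{countably controlled} if each of its countable subsets is contained in a Polish subspace. This property passes to countable products and to closed subspaces.

\begin{lemma}\label{control}
The following conditions hold for every $n\in\omega$.
\begin{enumerate}
\item If $B\subseteq X_n$ is Borel in $K$, then $\rho(B)<\omega_1$.
\item If $B\subseteq X_n$ and $\rho(B)<\omega_1$, then $B$ is covered by countably many sets $K_\gamma$ with $\gamma\in S_n$.
\item $W_n$ is countably controlled.
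\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the entries of the elements of $B$ form an analytic subset of $L$, which must be countable. For (2), notice that $B\setminus P\subseteq D_{\rho(B)}$ is countable, while each point of $B\cap P$ lies in some $K_\gamma$ with $\gamma\in S_n$ and $\gamma\leq\rho(B)$. For (3), let $R\subseteq W_n$ be countable. Apply (2) to $\{z\in X_n:\rho(z)\leq\rho(R)\}$, and Lemma \ref{separate} to the rest of $X_n$. This covers $X_n$ by a $\sigma$-compact set that misses $R$.
\end{proof}

\begin{lemma}\label{independent}
Assume that the following requirements are satisfied.
\begin{itemize}
\item $T$ is a $\Gd$ subset of $K$, and $m\in\omega$.
\item $g_i:T\longrightarrow K$ is continuous and $n_i\in\omega$ for each $i\in\omega$.
\item $T\cap W_m=\bigcap_{i\in\omega}g_i^{-1}[W_{n_i}]$.
\item $T\cap K_\delta$ has non-empty interior in $K_\delta$ for stationarily many $\delta\in S_m$.
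\end{itemize}
Then $m=n_i$ for some $i$.
\end{lemma}
\begin{proof}
Suppose not. Let $S$ be the set of those $\delta$ in the last requirement that also satisfy $\rho(g_i[D_\delta\cap T])\leq\delta$ for every $i$. This holds on a club, so $S$ is stationary.

Fix $\delta\in S$ and a non-empty clopen subset $O\subseteq T$ of $K_\delta$. If $O\cap g_i^{-1}[W_{n_i}]$ is dense in $O$, then it is comeager in $O$, because $W_{n_i}$ is countably controlled. Since $O\cap W_m=\varnothing$, this cannot happen for every $i$. After shrinking $O$, we can therefore assume that $g_i[O]\subseteq X_{n_i}$ for some $i$. By Lemma \ref{control} and the Baire category theorem, a further shrinking gives $g_i[O]\subseteq K_\gamma$ for some $\gamma\in S_{n_i}$. Notice that $\gamma\neq\delta$.

Let $t$ be the longest initial segment of $\eta_\gamma$ whose terms are below $\delta$. Then $t=\eta_\gamma$ if $\gamma<\delta$, and $t$ is finite if $\gamma>\delta$. In both cases $\sup t<\delta$. Since $g_i[O\cap D_\delta]\subseteq K(t)$ and $O\cap D_\delta$ is dense in $O$, we have $g_i[O]\subseteq K(t)\subseteq X_{n_i}$.

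Only countably many of these sequences $t$ have any given supremum. By the pressing down lemma, uncountably many $\delta\in S$ yield the same $i$ and $t$. Then $g_i^{-1}[K(t)]$ is a Borel subset of $X_m$ that meets $K_\delta\cap P$ for uncountably many $\delta$. This contradicts Lemma \ref{control}.
\end{proof}

\begin{theorem}\label{square}
There exists a dense rigid subspace $Y$ of $2^\omega$ such that $Y^\kappa$ is countable dense homogeneous and strongly homogeneous whenever $2\leq\kappa\leq\omega$.
\end{theorem}
\begin{proof}
Let $\{U_n:n\in\omega\}$ be a base of non-empty open sets for $2^\omega$. Choose pairwise disjoint nowhere dense Cantor sets $C_{n,k}\subseteq U_n$ for $n\in\omega$ and $k<3$, which we will call \emph{pieces}. Let $Y$ contain every point outside the pieces, so that $Y$ is dense. Identify each piece with a countably infinite power of $K$, and define $Y$ on it by
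$$
Y\cap C_{n,0}=\prod_{m\text{ even}}W_m^\omega,\qquad Y\cap C_{n,1}=\prod_{m\text{ odd}}W_m^\omega,\qquad Y\cap C_{n,2}=W_{2n}\times W_{2n+1}^\omega.
$$

First we deal with the powers. For each piece $C$, there is a retraction $r_C:2^\omega\longrightarrow C$ that maps $2^\omega\setminus C$ into $Y$. To obtain it, partition $2^\omega\setminus C$ into clopen sets $V$ with $\diam(V)\leq\di(V,C)$, and map each $V$ to a point of the dense subset $Y\cap C$ of $C$ whose distance from $V$ is at most $2\,\di(V,C)$. Then $x\in Y$ if and only if $r_C(x)\in Y$ for every $C$. So the functions $r_C$, together with an embedding $2^\omega\longrightarrow W_0$, give an embedding of $(2^\omega,Y)$ into a pair of the form $(K^\omega,\prod_iW_{n_i})$. Hence $((2^\omega)^\kappa,Y^\kappa)$ embeds into a pair of the same form. In particular, $Y^\kappa$ is countably controlled.

Every $W_m$ occurs infinitely often as a factor of $(Y\cap C_{n,0})\times(Y\cap C_{n',1})$. Filling the unused coordinates with constants, we can embed any pair $(K^\omega,\prod_iW_{n_i})$ into $(C_{n,0}\times C_{n',1},Y^2\cap(C_{n,0}\times C_{n',1}))$. Every non-empty open subset of $(2^\omega)^\kappa$ contains a set $C_{n,0}\times C_{n',1}\times\{y\}$ with $y\in Y^{\kappa\setminus 2}$. So $Y^\kappa$ and its complement are self-similar in $(2^\omega)^\kappa$. Now apply Lemma \ref{cdh} with $X=(2^\omega)^\kappa\setminus Y^\kappa$ and $W=Y^\kappa$.

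It remains to prove rigidity. Suppose that some element of $\HH(Y)$ is not the identity, and extend it to a homeomorphism $g:T\longrightarrow T$, where $T$ is a $\Gd$ subset of $2^\omega$. Fix $n$ with $g[U_n\cap T]\cap U_n=\varnothing$, and set $m=2n$. We will work inside $C=C_{n,2}=K\times K^\omega$. Fix a countable dense $R\subseteq W_{m+1}^\omega$. The set
$$
B=\{z\in K:(z,w)\notin T\text{ for some }w\in R\}
$$
is a $\sigma$-compact subset of $X_m$, so $\rho(B)<\omega_1$.

Let $\delta\in S_m$ be above $\rho(B)$. Then $O=\{z\in K_\delta:\rho(z)>\rho(B)\}$ is a non-empty open subset of $K_\delta$, and $O\times R\subseteq T$. The Polish space $T\cap(O\times K^\omega)$ misses $Y$, so $g$ maps it into the union of the pieces other than $C$. By the Baire category theorem, there are a non-empty open $O_\delta\subseteq O$, a non-empty clopen $V\subseteq K^\omega$ and a piece $C'\neq C$ such that $g[T\cap(O_\delta\times V)]\subseteq C'$. The same $V$ and $C'$ work for all $\delta$ in a stationary set $S\subseteq S_m$. Let $N$ be the closure of $\bigcup_{\delta\in S}O_\delta$. Since $\bigcup_{\delta\in S}O_\delta\times(R\cap V)$ is contained in $T$ and dense in $N\times V$, we have
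$$
g[T\cap(N\times V)]\subseteq C'.
$$

Fix $w\in R\cap V$. Lemma \ref{independent}, applied to $\{z\in N:(z,w)\in T\}$ and the coordinates of $z\mapsto g(z,w)$, shows that $W_m$ is one of the factors in the definition of $Y\cap C'$.

Since $N$ is compact and $\rho(N)=\omega_1$, Lemma \ref{control} allows us to fix $z\in N\cap W_m$. Choose $v:K\longrightarrow V$ so that $v(y)$ has $y$ in one fixed coordinate and constants from $W_{m+1}$ in all the others. Then $(z,v(y))\in Y$ if and only if $y\in W_{m+1}$. The complement of $T'=\{y\in K:(z,v(y))\in T\}$ is a $\sigma$-compact subset of $X_{m+1}$, so $\rho(K\setminus T')<\omega_1$. Hence $T'\cap K_\delta$ has non-empty interior in $K_\delta$ for all sufficiently large $\delta$. Lemma \ref{independent}, applied to $T'$ and the coordinates of $y\mapsto g(z,v(y))$, shows that $W_{m+1}$ is also one of the factors in the definition of $Y\cap C'$. But $C$ is the only piece in which both $W_{2n}$ and $W_{2n+1}$ occur, which is a contradiction.
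\end{proof}

Theorem \ref{main} and Corollary \ref{addlower} answer the following question when $\bbbb\leq\cov$. In general, they only place the answer between $\add$ and $\bbbb$.

\begin{question}
What is the least size of a homogeneous, or countable dense homogeneous, subspace of $2^\omega$ whose complement is rigid?
\end{question}

\end{document}
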